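\documentclass[10pt,oneside,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{mydef}[theorem]{Definition}
\newtheorem{constr}[theorem]{Construction}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\A}{\mathcal{A}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\In}{In}
\DeclareMathOperator{\len}{len}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\MC}{MC}
\DeclareMathOperator{\MPatch}{MPatch}

\title{An $L_\infty$-structure on the deformation complex of a monoidal category}
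\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct an explicit $L_\infty$-structure, with integer coefficients, which governs the deformations of a linear monoidal category. The composition, the tensor product of morphisms and the associator are deformed together, and the Maurer-Cartan equation is the list of their axioms. For strict categories, this extends the first order theory of Panero and Shoikhet to all orders. The Davydov-Yetter cochains form an $L_\infty$-subalgebra. As in the work of Dinh Van, Hermans and Lowen on prestacks, the operations are signed sums of patchworks and the coherence isomorphism enters as a twist.
\end{abstract}

\maketitle

\section{Introduction}

The deformation theory of linear monoidal categories goes back to Davydov \cite{Da} and to Crane and Yetter \cite{CY}, \cite{Ye}. They fix the category and its tensor functor, and vary the associator. First order deformations are then classified by the third cohomology of the Davydov-Yetter complex, whose cochains are natural transformations. Batanin and Davydov proved that this complex is an $E_3$-algebra, and related its bracket to the primary obstruction \cite{BD}.

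In a general deformation, the composition and the tensor product of morphisms vary as well. This problem was taken up by Shrestha \cite{Sh}, who worked out the low degree part of a deformation complex. Panero and Shoikhet \cite{PS} constructed a complex in all degrees, indexed by the objects of Joyal's category $\Theta_2$. They showed that its third cohomology describes first order deformations, and conjectured that it is a homotopy $3$-algebra.

To go beyond the first order, one needs the counterpart of the Gerstenhaber bracket: an $L_\infty$-structure on these cochains whose Maurer-Cartan equation consists of the axioms of a monoidal category. General theory provides Lie models for deformation problems through resolutions \cite{Ma} or formal moduli problems \cite{Fr}, \cite{Lu}, but it does not supply formulas for such operations. To our knowledge none were available, even on the Davydov-Yetter complex.

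For prestacks, the corresponding problem was solved by Dinh Van, Hermans and Lowen \cite{DHL}, building on Hawkins' operad of quilts \cite{Ha} (see also \cite{CH}). They compose cochains along two-dimensional patchworks, in such a way that functoriality of the restrictions is never used. The $L_\infty$-operations are signed sums of patchworks. The coherence isomorphisms are put in afterwards, as a cochain without arguments by which the operations are twisted.

In this paper we use that idea to solve the problem for monoidal categories. Quilts are no longer adequate: restriction functors compose along a line, whereas tensor functors compose along a tree, and the associator changes the tree. In \S\ref{parpatch} we therefore introduce an operad $\MPatch$ of patchworks which record such changes. To select the patchworks that contribute, we let the nodes of the tree move with constant speeds and ask for a rigid pattern of collisions. This condition and the accompanying sign are read off from determinants (Definition \ref{deftaut}). In \S\ref{parcomplex} we let $\MPatch$ act on cochains and obtain $L_\infty$-operations which require no structure on morphisms at all (Theorem \ref{thmLinf}).

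In \S\ref{partwist} we twist these operations by a monoidal structure. We identify the Maurer-Cartan equation, which has degree seven (Theorem \ref{thmMC}), and we compute the differential (Proposition \ref{propd}). For a strict category we recover the cohomology of \cite{PS} in degrees at least three (Corollary \ref{corPS}). For any category, the Davydov-Yetter cochains form an $L_\infty$-subalgebra (Proposition \ref{propDY}). Finally, Theorem \ref{thmdef} describes deformations and their obstructions over any field. In characteristic zero, it identifies gauge equivalence with monoidal equivalence.

Several ingredients come from elsewhere. The cancellation behind the $L_\infty$-relations follows the argument for planar webs due to Gaiotto, Moore and Witten \cite{GMW} (see also \cite{KKS}), from whom we borrow the word ``taut''. The use of collisions is in the spirit of the $2$-associahedra and their velocity fans \cite{Bo}, \cite{BBP}. Lemma \ref{lemonto} also follows from a theorem of Whiteley \cite{Wh}. We do not address the conjectural $E_3$-structure of \cite{PS}, and we do not compare our higher operations with those induced by the $E_3$-structure of \cite{BD}.

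\section{Patchworks kinetically}\label{parpatch}

This section is purely combinatorial. We define patchworks in \S\ref{parstates} and \S\ref{paroperad}, and realise them in the plane in \S\ref{parspeeds} and \S\ref{parreal}. The aim is the cancellation rule of Proposition \ref{propcancel}.

\subsection{States and moves}\label{parstates}

A \emph{state} with $n$ columns is a planar rooted tree with leaves $1,\dots,n$, drawn with its root edge on top, whose nodes have one or two children. A node with one child is a \emph{bead}, and its \emph{span} is the interval of leaves beneath it. A node with two children is a \emph{fork}. Its \emph{seam} is the number $i$ for which it separates leaf $i$ from leaf $i+1$. Each $1\le i<n$ is the seam of exactly one fork.

An edge joining two nodes is a \emph{gap}. A gap is \emph{closing} if its lower end is a bead, or if it joins a fork to a fork which is its left child. The other gaps are \emph{opening}.

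\begin{mydef}
A \emph{shape} is a sequence $s=(k_1,\dots,k_n)$ of non-negative integers with $n\geq 1$ and $s\neq(0)$. Let $L_s$ be the left comb with $n$ leaves, with a chain of $k_i$ beads on the $i$th leaf. Let $R_n$ be the right comb with $n$ leaves, with one bead on its root edge.

The list $\In(s)$ of nodes of $L_s$ consists of the forks with seams $n-1,\dots,1$, followed by the beads, column by column and from top to bottom. The \emph{degree} of $s$ is
$$|s|=\#\In(s)-2=n+k_1+\dots+k_n-3.$$
\end{mydef}

The shapes of degree $-1$ are $(1)$ and $(0,0)$. Those of degree $0$ are $(2)$, $(1,0)$, $(0,1)$ and $(0,0,0)$, and we call them \emph{binary}.

Let $t$ be a shape with $r$ columns. A \emph{move} of shape $t$ replaces a copy of $L_t$ inside a state by a copy of $R_r$. It \emph{consumes} the nodes of the former and \emph{creates} the nodes of the latter. The gaps inside $L_t$ \emph{die} and those inside $R_r$ are \emph{born}. All other edges survive, including the upper edge and the $r$ lower edges of the copy. The new forks have the same seams as the old ones.

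\begin{lemma}\label{lemgaps}
\begin{enumerate}
\item A non-empty connected set of nodes is a copy of some $L_t$ if and only if all its gaps are closing. It is a copy of some $R_r$ if and only if it contains a bead and all its gaps are opening.
\item A closing gap which survives a move is still closing afterwards.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) If all gaps are closing, each fork is the top node or the left child of a fork. So the forks form a left comb, from which chains of beads hang. If all gaps are opening, only the top node can be a bead, and the forks form a right comb. The converses are clear.

(2) If the lower end is a bead or is consumed, then it is a bead after the move. Otherwise the gap is the left branch of a fork. If that fork is consumed, the gap is the first of $r\geq2$ lower edges of the move, so it is again the left branch of a fork.
\end{proof}

\subsection{The operad $\MPatch$}\label{paroperad}

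\begin{mydef}
A \emph{partial patchwork} of shape $s$ is a sequence of moves starting from $L_s$. We take it up to exchanging two consecutive moves whenever the second consumes no node created by the first. It is a \emph{patchwork} if it is non-empty and ends in $R_n$.
\end{mydef}

An \emph{initial part} of a patchwork $\Gamma$ is a partial patchwork with which some representative of $\Gamma$ begins. The nodes of $L_s$ are called \emph{initial}. We view $\Gamma$ as a directed acyclic graph. Its \emph{vertices} are the moves, and its \emph{edges} are the nodes which are both created and consumed. We write $V$ and $E$ for their numbers. Every ordering of the vertices compatible with the edges gives a representative. For a vertex $v$ of shape $t$, we put $|v|=|t|$ and list the nodes it consumes as $\In(v)=\In(t)$.

Each vertex creates one bead, and $R_n$ contains one bead. So the beads form a rooted spanning tree of the graph, which is therefore connected. One can picture a vertex as a rectangle divided into columns, in which the rectangles producing its beads are stacked.

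\begin{lemma}\label{lembasic}
Let $\Gamma$ be a patchwork of shape $s$ with $n$ columns.
\begin{enumerate}
\item For $1\leq i\leq n-2$, some vertex consumes forks of both seams $i$ and $i+1$. Every initial node is consumed.
\item We have $|s|-\sum_v|v|=2V-2-E$.
\item For each $N$, only finitely many partial patchworks of shape $s$ have at most $N$ vertices of degree $-1$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The forks of seams $i$ and $i+1$ both lie above leaf $i+1$. Their relative position differs in $L_s$ and $R_n$, and it can only change in a move consuming both. Thus all initial forks are consumed if $n\geq3$. For $n=2$, if the fork were never consumed, all beads would stay beneath it, which is not the case in $R_2$. Finally, the only bead of $R_n$ is created by the last move, so no initial bead remains.

(2) By (1), $\sum_v\#\In(v)=E+\#\In(s)$.

(3) Sum, over all forks, the number of leaves beneath the left branch. This number drops under a move with at least three columns and is unchanged by other moves. So there are boundedly many such moves, and hence boundedly many moves which increase the number of beads. Every remaining move of degree $\geq0$ lowers the number of beads or replaces one bead by a bead of larger span.
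\end{proof}

If $\Theta$ is a patchwork whose shape is that of a vertex $v$ of $\Gamma$, we obtain a patchwork $\Gamma\circ_v\Theta$ by performing the moves of $\Theta$ in place of $v$. By Lemma \ref{lembasic}(1), its edges are those of $\Gamma$ together with those of $\Theta$. Patchworks with numbered vertices thus form an operad $\MPatch$, coloured by shapes.

\subsection{Speeds}\label{parspeeds}

The \emph{lines} of a partial patchwork are its seams and all its beads. Each node belongs to one line. The \emph{heirs} of a bead $p$ are $p$ itself, the bead created by the move consuming $p$, the bead created by the move consuming that one, and so on.

\begin{constr}
We order the lines as follows. The seams $n-1,\dots,1$ come first, in this order. Beads with different spans $[a,b]$ are ordered lexicographically by $(a,b)$. For distinct beads $p,q$ with the same span, put $p<q$ if $q$ is an heir of $p$, or if some state contains an heir of $p$ strictly above an heir of $q$.
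\end{constr}

This is a total order. Indeed,ix a column in the common span. The beads whose span contains this column form a forest under the heir relation. We order its roots, and the children of each bead, from top to bottom. A move preserves the relative position of two beads unless it consumes both, so $<$ is the post-order of this planar forest.

Let $K=\Q(c_\rho:\rho\in\Q)$ be a field of rational functions. We order it by calling a polynomial positive if its lexicographically leading coefficient is positive, variables of larger index being dominant. A \emph{choice of speeds} is a strictly increasing map $\rho$ from the lines to $\Q$. The line $\ell$ and its nodes then have \emph{speed} $c_\ell=c_{\rho(\ell)}$. Two choices differ by an order automorphism of $\Q$, hence by an automorphism of the ordered field $K$. So none of the ranks and signs below depends on the choice.

\begin{lemma}\label{lemspeeds}
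\begin{enumerate}
\item A gap is closing if and only if its lower end is faster than its upper end.
\item A choice of speeds for $\Gamma$ restricts to one for each initial part. A choice for $\Gamma\circ_v\Theta$ restricts to choices for $\Gamma$ and $\Theta$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Beads are faster than forks. Of two adjacent beads, the lower one is faster. The seam of a left child is smaller than that of its parent, and the seam of a right child is larger.

(2) In each case the seams and the spans embed monotonically. Heirs, and the relative positions of beads, are preserved.
\end{proof}

\subsection{Realisations}\label{parreal}

Let $\Gamma$ be a patchwork with a choice of speeds. Let $W_\Gamma=(K^2)^V/K^2$ be the space of placements $z=(\tau_v,x_v)_v$ of its vertices in the plane, up to translation. We call $\tau$ \emph{time} and $x$ \emph{position}. For an edge $e$ from $v$ to $w$, put
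$$\len_e(z)=\tau_w-\tau_v,\qquad A_e(z)=x_w-x_v-c_e(\tau_w-\tau_v).$$
Let $S_\Gamma$ be the kernel of $A=(A_e)_e:W_\Gamma\to K^E$.

\begin{mydef}
An element of $S_\Gamma$ is a \emph{realisation} if all its lengths are positive, and a \emph{weak realisation} if they are non-negative.
\end{mydef}

Choose a placement representing $z\in S_\Gamma$. Each line $\ell$ becomes a straight line $x=c_\ell\tau+b_\ell$ through all the vertices which create or consume its nodes. We call $b_\ell$ its \emph{intercept}.

\begin{lemma}\label{lemonto}
If $\Gamma$ has a realisation, then $A$ is surjective. Hence $\dim S_\Gamma=2V-2-E=|s|-\sum_v|v|$.
\end{lemma}
\begin{proof}
Suppose that $\sum_e\omega_eA_e=0$ is a non-trivial relation. For a vertex $v$ on a line $\ell$, let $\omega_{v\ell}$ be the coefficient of the edge of $\ell$ ending in $v$ minus that of the edge of $\ell$ starting in $v$. Missing edges count as zero. The edges of $\ell$ form a path, so this family is non-zero. It satisfies
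\begin{equation}\label{eqstress}
\sum_v\omega_{v\ell}=0\ \text{ for all }\ell,\qquad \sum_\ell\omega_{v\ell}=\sum_\ell c_\ell\,\omega_{v\ell}=0\ \text{ for all }v.
\end{equation}
Among the non-zero solutions of \eqref{eqstress}, choose one of minimal support.

Take a realisation and a line $\ell_0$. Apply the derivation $\partial/\partial c_{\ell_0}$ of $K$ to the equations $x_v-c_\ell\tau_v-b_\ell=0$, multiply by $\omega_{v\ell}$ and sum. By \eqref{eqstress}, what remains is $\sum_v\omega_{v\ell_0}\tau_v=0$. So for a vertex $w$ in the support, the family $\omega_{v\ell}(\tau_v-\tau_w)$ again solves \eqref{eqstress}, with smaller support. It is non-zero, because a line in the support carries at least two vertices of the support, and these have different times. This contradicts minimality.
\end{proof}

In a weak realisation we perform the moves in order of time. Each gap then has an interval of life, and a \emph{width}: the position of its upper end minus that of its lower end.

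\begin{lemma}\label{lemwidth}
In a weak realisation, the width of a gap vanishes at its birth and at its death, and is positive at all other times of its life. In particular, positions weakly decrease from the root to the leaves.
\end{lemma}
\begin{proof}
All nodes consumed or created by a vertex pass through one point. So the width is continuous, and it vanishes at birth and death. By Lemmas \ref{lemgaps}(2) and \ref{lemspeeds}(1), it first increases strictly and then decreases strictly, where either phase may be empty. A gap of $L_s$ is always closing, so it eventually dies. A gap of $R_n$ has always been opening, so it was born at some time. The claim follows.
\end{proof}

\begin{prop}\label{propcontract}
Let $z$ be a weak realisation of $\Gamma'$. Then $\Gamma'$ is obtained from a patchwork $\Gamma$ by substituting patchworks $\Theta_v$ into its vertices, in such a way that the edges of the $\Theta_v$ are exactly the edges of length zero. Moreover, $z$ is a realisation of $\Gamma$.
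\end{prop}
\begin{proof}
Fix a time $\tau$ at which moves occur. Cut the state just before $\tau$ along the gaps whose width at $\tau$ is positive. These gaps survive all moves at time $\tau$, so each such move takes place inside one of the resulting pieces.

Consider a piece in which some move occurs. By Lemma \ref{lemwidth}, the widths of its gaps decrease to zero just before $\tau$. These gaps are therefore closing, and the piece is a copy of some $L_t$. After the moves at time $\tau$, the piece contains a bead, and its gaps have widths increasing from zero. So it is a copy of $R_r$. The moves inside the piece thus form a patchwork of shape $t$. Replacing each of these patchworks by a single move gives $\Gamma$.
\end{proof}

For a realisation, the proof shows that the vertices at time $\tau$ consume exactly the connected groups of nodes which collide at that time, apart from vertices of degree $-1$, which consume an isolated node.

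\subsection{Signs}

The space $W_\Gamma$ is the tensor product of $K^2$ with another space, so it has a canonical orientation. Number the vertices $v_1,\dots,v_V$ and the edges $e_1,\dots,e_E$. Let $\chi(\Gamma)$ be the sign of the permutation
$$\In(v_1)\cdots\In(v_V)\ \leadsto\ e_1\cdots e_E\,\In(s).$$
Suppose that $A$ is surjective, and let $y=(y_1,\dots,y_E)$ lift the standard basis of $K^E$. We give a basis $\zeta$ of $S_\Gamma$ the sign $\chi(\Gamma)\sgn\det(\zeta,y)$. This orientation of $S_\Gamma$ does not depend on the numbering of the edges. Renumbering the vertices changes it by the Koszul sign for the degrees $|v|$.

\begin{mydef}\label{deftaut}
A patchwork is \emph{taut} if it has a realisation $z$ and $\dim S_\Gamma=1$. Its \emph{sign} $\eps(\Gamma)$ is the sign of the basis $z$.
\end{mydef}

Explicitly, assume that $E=2V-3$, and consider for each edge $e$ the polynomial
$$D_e=\det(\len_e,A_{e_1},\dots,A_{e_E}),$$
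where the two columns of one vertex are deleted. Then $\Gamma$ is taut if and only if the leading coefficients of the $D_e$ are all positive or all negative. In that case $\eps(\Gamma)=\chi(\Gamma)\sgn D_e$.

\begin{example}
In shape $(1,1)$, let the left bead cross the fork, let the right bead cross it next, and then merge the two beads. The three edges are a fork and two beads, with speeds $c<c'<c''$. The lengths $c''-c'$, $c''-c$ and $c'-c$ give a realisation, so this patchwork is taut.
\end{example}

\begin{prop}\label{propcancel}
Let $\Gamma'$ be a patchwork with numbered vertices. Then
$$\sum_{\Gamma'=\Gamma\circ_v\Theta}\kappa\,\eps(\Gamma)\,\eps(\Theta)=0,$$
where $\Gamma$ and $\Theta$ are taut. Here $v$ is the first vertex of $\Gamma$, the other vertices keep their relative order, and $\kappa$ is the Koszul sign for moving the vertices of $\Theta$ to the front.
\end{prop}
\begin{proof}
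Consider such a decomposition, with realisations $z_\Gamma$ and $z_\Theta$. The sequence
$$0\to W_\Gamma\to W_{\Gamma'}\to W_\Theta\to0$$
is exact and compatible with the orientations. By Lemma \ref{lemonto}, we can lift $z_\Theta$ and the vectors $y_\Theta$ to vectors $\tilde z_\Theta$ and $\tilde y_\Theta$ which are annihilated by $A_e$ for all edges $e$ of $\Gamma$. For small $\eta>0$, the vector $z_\Gamma+\eta\tilde z_\Theta$ is a realisation of $\Gamma'$, and $\dim S_{\Gamma'}=2$. The weak realisations of $\Gamma'$ form a cone, which contains no line because $\Gamma'$ is connected. It therefore has exactly two boundary rays, and $z_\Gamma$ spans one of them.

Conversely, apply Proposition \ref{propcontract} to a boundary ray. The patchworks $\Gamma$ and $\Theta_v$ all have realisations, so Lemma \ref{lemonto} gives
$$2=\dim S_\Gamma+\sum_v\dim S_{\Theta_v}.$$
The first term is positive, and so is the term of each $\Theta_v$ with more than one vertex. There is at least one such $\Theta_v$. Hence there is exactly one, and both it and $\Gamma$ are taut. So if the sum in the statement is non-empty, its terms correspond to the two boundary rays.

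It remains to compare signs. Put the vertices and the edges of $\Theta$ first, so that $\chi(\Gamma')=\chi(\Gamma)\chi(\Theta)$. The determinant of $(z_\Gamma,y_\Gamma,\tilde z_\Theta,\tilde y_\Theta)$ has sign $\chi(\Gamma)\eps(\Gamma)\chi(\Theta)\eps(\Theta)$. Since $(\tilde z_\Theta,\tilde y_\Theta)$ has even length, we may move $y_\Gamma$ to the end. For the original numbering, the basis $(z_\Gamma,\tilde z_\Theta)$ of $S_{\Gamma'}$ thus has sign $\kappa\,\eps(\Gamma)\eps(\Theta)$. This basis consists of a boundary ray and a vector pointing into the cone. The bases obtained from the two rays are oppositely oriented.
\end{proof}

\section{The deformation complex for monoidal categories}\label{parcomplex}

In this section we turn patchworks into operations. We work over a commutative ring $\Bbbk$. Throughout, $\A$ consists of a set of objects with a binary operation $(X,Y)\mapsto XY$, together with $\Bbbk$-modules $\A(X,Y)$. No axioms are imposed yet.

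\subsection{The cochains}

Write $\mathsf l(X_1,\dots,X_n)$ and $\mathsf r(X_1,\dots,X_n)$ for the products bracketed to the left and to the right.

\begin{mydef}
For a shape $s=(k_1,\dots,k_n)$, put
$$\C^s(\A)=\prod_{(X_i^t)}\Hom\Big(\bigotimes_{i=1}^n\bigotimes_{t=1}^{k_i}\A(X_i^{t-1},X_i^t),\ \A\big(\mathsf l(X_1^0,\dots,X_n^0),\mathsf r(X_1^{k_1},\dots,X_n^{k_n})\big)\Big).$$
For $N\geq2$, let $\C^N(\A)$ be the sum of the $\C^s(\A)$ with $n+k_1+\dots+k_n=N$.
\end{mydef}

For signs we use the shifted degree $|s|=N-3$. An element $\theta\in\C^3(\A)$ has four components, of shapes $(2)$, $(1,0)$, $(0,1)$ and $(0,0,0)$. We write them as
$$f\cdot g,\qquad f\otimes Y,\qquad X\otimes g,\qquad \alpha_{X,Y,Z}\in\A((XY)Z,X(YZ)).$$
Compositions are written in diagrammatic order.

\subsection{The morphism $\MPatch\longrightarrow\End(\C(\A))$}

\begin{constr}
A \emph{labelling} of a state puts an object on each edge and a morphism on each bead. A bead carries a morphism from the object above it to the object below it. The object above a fork is the product of the two objects below it.

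A labelling of $L_t$ is the same as an argument for a cochain $\phi$ of shape $t$. The value of $\phi$ labels the bead of $R_r$, and this determines a labelling of $R_r$ with the same outer objects. Thus $\phi$ lets us perform a move of shape $t$ on labelled states.

Let $\Gamma$ be a patchwork of shape $s$, and let $\phi_i$ be a cochain with the shape of $v_i$. We define $\Gamma(\phi_1,\dots,\phi_V)\in\C^s(\A)$ by performing all moves on a labelling of $L_s$ and reading off the final bead.
\end{constr}

Exchanging independent moves does not affect the result, and substitution of patchworks corresponds to substitution of cochains. So the $\C^s(\A)$ form an algebra over $\MPatch$.

\subsection{The morphism $L_\infty\longrightarrow\End(\C(\A))$}

We use the shifted convention. An $L_\infty$-structure consists of graded symmetric operations $\ell_j$ of degree $1$ such that
\begin{equation}\label{eqLinf}
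\sum_{I\sqcup J=\{1,\dots,j\}}\kappa\,\ell_{\#J+1}\big(\ell_{\#I}(\phi_I),\phi_J\big)=0,
\end{equation}
where $\kappa$ is the Koszul sign of the unshuffle.

\begin{mydef}
Put
$$\ell_j(\phi_1,\dots,\phi_j)=\sum_\Gamma\eps(\Gamma)\,\Gamma(\phi_1,\dots,\phi_j).$$
The sum runs over the taut patchworks with vertices numbered $1,\dots,j$, where the $i$th vertex has the shape of $\phi_i$.
\end{mydef}

\begin{theorem}\label{thmLinf}
The operations $\ell_j$ define an $L_\infty$-structure on $\C(\A)$.
\end{theorem}
\begin{proof}
They have degree $1$ by Lemma \ref{lemonto}, and the sums are finite by Lemma \ref{lembasic}(3). They are graded symmetric by the definition of $\eps$. The coefficient of $\Gamma'(\phi_1,\dots,\phi_j)$ in \eqref{eqLinf} vanishes by Proposition \ref{propcancel}.
\end{proof}

\section{Incorporating associators}\label{partwist}

We now twist by an element $\theta\in\C^3(\A)$. In \S\ref{parevol} we develop the tools needed to count taut patchworks. They are applied to the Maurer-Cartan equation in \S\ref{parMC} and to the differential in \S\ref{pardiff}. The consequences for deformation theory are drawn in \S\ref{parDY} and \S\ref{pardef}.

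\subsection{The twisted operations}

\begin{mydef}
For $j\geq0$, put
$$\ell_j^\theta(\phi_1,\dots,\phi_j)=\sum_\Gamma\eps(\Gamma)\,\Gamma(\phi_1,\dots,\phi_j,\theta,\dots,\theta).$$
The sum runs over the taut patchworks with $j$ numbered vertices, all other vertices being binary and filled with $\theta$. We write $\MC(\theta)=\ell_0^\theta\in\C^4(\A)$.
\end{mydef}

Binary vertices have even degree, so their order does not affect the sign. The sums are finite by Lemma \ref{lembasic}(3). By Proposition \ref{propcancel}, the $\ell_j^\theta$ satisfy \eqref{eqLinf}, where $I$ may now be empty. In particular $\ell_1^\theta(\MC(\theta))=0$, and the $\ell_j^\theta$ form an $L_\infty$-structure if $\MC(\theta)=0$. Moreover,
\begin{equation}\label{eqexpand}
\MC(\theta+\eta)=\sum_{j\geq0}\frac1{j!}\,\ell_j^\theta(\eta,\dots,\eta).
\end{equation}
Over an arbitrary ring, the $j$th term is to be read as the sum over unordered choices of $j$ vertices.

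\subsection{Evolution}\label{parevol}

\begin{lemma}\label{lemevol}
Fix a shape of degree $\geq0$, and speeds and intercepts for its initial nodes.
\begin{enumerate}
\item These data extend to a realised patchwork without vertices of degree $-1$.
\item Two such patchworks are equal if their speeds agree on a maximal common initial part.
\end{enumerate}
If exactly one node arrives at the origin $(0,0)$, both statements remain true when we prescribe that it is consumed there by a single vertex of degree $-1$.
\end{lemma}
\begin{proof}
(1) All gaps of $L_s$ are closing, so they have positive width at very negative times. Let time run until some widths vanish. The gaps concerned are closing, so they form copies of trees $L_t$. Perform the corresponding moves. The new beads can be given speeds by Lemma \ref{lemspeeds}(2) and the density of $\Q$. The new gaps are opening, so we can continue. By Lemma \ref{lembasic}(3) the process stops. The last state contains a bead and no closing gap, so it is $R_n$.

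(2) The vertices of the common initial part are placed identically, since each is the intersection of the lines it consumes. Suppose that there are other vertices, and let $w$ be an earliest one in either patchwork. The two pictures coincide before time $\tau_w$. By the observation after Proposition \ref{propcontract}, both patchworks contain $w$. This contradicts maximality.

A prescribed vertex at the origin affects neither argument.
\end{proof}

By Lemma \ref{lemspeeds}(2), speeds for two patchworks can always be chosen to agree on a common initial part.

Next, let $\Gamma$ be taut, with all vertices binary except possibly $v$. Place $v$ at the origin, and let $u\in K^{\In(s)}$ be the initial intercepts of a realisation. Intersecting lines at the vertices which precede $v$ defines a linear map $\Phi:K^{\In(s)}\to K^{\In(v)}$, which computes the intercepts of the nodes consumed by $v$. We have $\Phi u=0$.

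\begin{lemma}\label{lemsign}
The map $\Phi$ is surjective, and $\eps(\Gamma)=-\sgn\det(u,f)$ for any lift $f$ of the standard basis of $K^{\In(v)}$. In particular, let $e$ be the $p$th node of $\In(s)$. If the restriction of $\Phi$ to the hyperplane $b_e=0$ has determinant $D\neq0$, then
$$\eps(\Gamma)=(-1)^p\sgn(u_eD).$$
\end{lemma}
\begin{proof}
For a binary vertex $w$, the list $\In(w)$ consists of a slower node followed by a faster one. So the map $K^2\to K^{\In(w)}$ sending a point to the two intercepts has positive determinant. Numbering $v$ last, we obtain an oriented identification
$$\bigoplus_wK^{\In(w)}=W_\Gamma\oplus K^{\In(v)}.$$
Define a map $T$ from this space to $K^E\oplus K^{\In(s)}$. It retains the coordinate of an initial node. From the coordinate of an edge $e$, it subtracts $x_w-c_e\tau_w$, where $w$ creates $e$ and $v$ sits at the origin. The graph is acyclic, so $T$ is unitriangular up to a permutation, and $\det T=\chi(\Gamma)$. On $W_\Gamma$, its components are $A$ and the initial intercepts.

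Correct the standard basis of $K^{\In(v)}$ by elements of $W_\Gamma$ to obtain vectors $f'$ with $Tf'=(0,f)$. Then $f$ lifts the standard basis along $\Phi$. The determinant of $(z,y,f')$ has sign $\chi(\Gamma)\eps(\Gamma)$, and that of its image under $T$ equals $(-1)^E\det(u,f)$. Since $E$ is odd, the first formula follows. For the second, choose $f$ in the hyperplane.
\end{proof}

\subsection{The Maurer-Cartan equation}\label{parMC}

\begin{theorem}\label{thmMC}
The components of $\MC(\theta)$ are, up to sign, the differences of the two sides of the following equations, with a suitable bracketing of the triple composite in the last one:
\begin{align*}
(3)&& (f\cdot g)\cdot h&=f\cdot(g\cdot h),\\
(2,0)&& (f\cdot g)\otimes Y&=(f\otimes Y)\cdot(g\otimes Y),\\
(0,2)&& X\otimes(f\cdot g)&=(X\otimes f)\cdot(X\otimes g),\\
(1,1)&& (f\otimes Y)\cdot(X'\otimes g)&=(X\otimes g)\cdot(f\otimes Y'),\\
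(1,0,0)&& ((f\otimes Y)\otimes Z)\cdot\alpha&=\alpha\cdot(f\otimes YZ),\\
(0,1,0)&& ((X\otimes f)\otimes Z)\cdot\alpha&=\alpha\cdot(X\otimes(f\otimes Z)),\\
(0,0,1)&& (XY\otimes f)\cdot\alpha&=\alpha\cdot(X\otimes(Y\otimes f)),\\
(0,0,0,0)&& \alpha_{XY,Z,W}\cdot\alpha_{X,Y,ZW}&=(\alpha_{X,Y,Z}\otimes W)\cdot\alpha_{X,YZ,W}\cdot(X\otimes\alpha_{Y,Z,W}).
\end{align*}
In particular, every linear monoidal category is a solution of $\MC(\theta)=0$, and this equation has degree seven.
\end{theorem}
\begin{proof}
These are the eight shapes of degree $1$. Each has three initial nodes and two gaps. Up to translation and positive scaling, there are two non-concurrent configurations $\pm u$ of the initial lines. They differ in which gap closes first.

By Lemma \ref{lemevol}, each configuration gives exactly one patchwork without vertices of degree $-1$. It has at least two vertices, so it is taut with binary vertices by Lemma \ref{lemonto}. Conversely, every taut patchwork with binary vertices arises in this way. Apply Lemma \ref{lemsign} to its first vertex. The two translations of the plane map under $\Phi$ to a positive basis, so the sign is that of $-\det(u,\text{translations})$. The two patchworks therefore have opposite signs.

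Once the first move is chosen, the remaining binary moves are forced, and they produce the displayed terms. The only exception is the right hand side of the pentagon, where three beads can be merged in two ways. Exactly one of these ways is taut. This term has seven vertices, and all others have fewer.
\end{proof}

\subsection{The differential}\label{pardiff}

From now on $\A$ is a $\Bbbk$-linear monoidal category with structure $\theta$, and $d=\ell_1^\theta$. We describe the component of $d\phi$ of shape $(k_1,\dots,k_n)$. In the following operators, associators are inserted before and after $\phi$ to correct the source and the target. This is unambiguous by Mac Lane's coherence theorem.

Let $\beta_i$ be the Hochschild coboundary in the $i$th column. With $k=k_i$,
\begin{multline*}
\beta_i\phi(\dots;a_1,\dots,a_k;\dots)=a_1\cdot\phi(\dots;a_2,\dots,a_k;\dots)\\
+\sum_{t=1}^{k-1}(-1)^t\phi(\dots;\dots,a_t\cdot a_{t+1},\dots;\dots)+(-1)^k\phi(\dots;a_1,\dots,a_{k-1};\dots)\cdot a_k,
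\end{multline*}
where the outer factors are tensored with identities. We put $\beta_i\phi=0$ if $k_i=0$.

For $0<i<n$, let $\delta^i\phi$ be the signed sum over all shuffles of the columns $i$ and $i+1$. Each shuffle turns them into a single column of morphisms $a\otimes Y$ and $X\otimes a'$, on which $\phi$ is evaluated. Let $\delta^0\phi=X_1\otimes\phi$ if $k_1=0$, and $\delta^n\phi=\phi\otimes X_n$ if $k_n=0$. Otherwise these two operators vanish.

\begin{prop}\label{propd}
We have $d=\sum_{j\geq0}d_j$, where $d_j$ adds $j$ columns, and
$$d_0=\sum_{i=1}^n(-1)^{n+k_1+\dots+k_{i-1}}\beta_i,\qquad d_1=(-1)^{n-1}\sum_{i=0}^n(-1)^i\delta^i.$$
For $j\geq2$, in each term of $d_j\phi$ some argument of $\phi$ is a composite of associators tensored with identities. For $g\in\C^{(1)}(\A)$, we have $d_2g=g(\alpha)$.
\end{prop}
\begin{proof}
Let $\Gamma$ be taut, with a vertex $v$ at the origin which has $n-j$ columns, and with all other vertices binary. We say that a line passes above or below according to the sign of its intercept.

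\medskip\noindent\emph{Step 1: the possible terms.}
The vertex $v$ consumes $\sum_ik_i+j-1$ beads. At most $\sum_ik_i$ of them are heirs of initial beads. The others are built from associators, so their spans have at least three elements. This proves the claim for $j\geq2$. For $j\leq1$, the columns of $v$ are too narrow for such beads. This leaves the following cases.
\begin{enumerate}
\item[(a)] We have $j=0$, and two consecutive initial beads are merged before $v$. Two seams meet only once, so $\Gamma$ contains no associator and has just two vertices.
\item[(b)] We have $j=0$, and $v$ consumes all initial beads but one, say $e$. All other initial lines pass through the origin. By Lemma \ref{lemwidth}, either $e$ is the top bead of its column and passes above, or it is the bottom bead and passes below.
\item[(c)] We have $j=1$, and the columns $i$ and $i+1$ form one column of $v$. The seam $i$ passes below. The beads of these columns cross it and enter $v$ in the order given by a shuffle. The remaining initial lines pass through the origin.
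\item[(d)] We have $j=1$, and the first or the last column lies outside $v$. This column has no beads, the adjacent seam passes above, and the remaining initial lines pass through the origin.
\end{enumerate}
The value of $\Gamma$ is a term of $\beta_i\phi$ in (a) and (b), and a term of $\delta^i\phi$ in (c). In (d) it is $\delta^0\phi$ or $\delta^n\phi$.

\medskip\noindent\emph{Step 2: each term occurs exactly once.}
This is clear in (a). In the other cases, the term determines the initial intercepts up to a positive factor, once speeds are chosen for the initial nodes and, in (c), for the beads of span $\{i,i+1\}$ entering $v$. Beads are compared by their spans first. So two patchworks giving the same term admit speeds which agree on these lines and on a maximal common initial part. They are equal by Lemma \ref{lemevol}(2).

For existence, apply Lemma \ref{lemevol}(1) to these intercepts. At negative times, the lines through the origin are disjoint, and the faster one lies lower. Before time $0$, the exceptional line therefore takes part in the following collisions only.
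\begin{itemize}
\item In (b), a bead passing above crosses the fork above it, if there is one.
\item In (c), the seam $i$ meets the seam $i-1$ if $i>1$. It then meets the beads of the columns $i$ and $i+1$, which have stayed below all seams until then. It meets them in the order of their new speeds, that is, in the order of the shuffle.
\item In (d), if the first column is omitted, the seam $1$ meets the seams $2,\dots,n-1$ in turn.
\end{itemize}
Apart from the beads aimed at the origin, each new bead starts on a seam through the origin. It stays above that seam, and so do its heirs. Thus they pass above the origin, and they do not meet the beads aimed at it. Since positions decrease towards the leaves, the nodes arriving at the origin form a connected set. They are consumed by a vertex $v$ as required. There is at least one further vertex, and $|v|=|s|-1$. By Lemma \ref{lemonto}, the patchwork is taut and its other vertices are binary.

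\medskip\noindent\emph{Step 3: signs.}
We use Lemma \ref{lemsign}, and put $k_{<i}=k_1+\dots+k_{i-1}$.

In (a), let $e$ be the upper of the two merged beads. If it is the $t$th bead of column $i$, then $p=n-1+k_{<i}+t$. Let $c<c'$ be the speeds of the two beads, and let $c''>c'$ be the speed of their composite. Then $u_e$ is a positive multiple of $c-c''$, and $D=(c''-c)/(c'-c)>0$. The sign is $(-1)^{p+1}$.

In (b) we have $D=1$. The sign is $(-1)^{n+k_{<i}}$ for the top bead, and $(-1)^{n+k_{<i}+k_i}$ for the bottom bead.

In (c) and (d), let $e$ be the fork of the exceptional seam $i$, so that $p=n-i$. In (c) we have $u_e<0$. On the hyperplane $b_e=0$, the map $\Phi$ multiplies intercepts by positive factors and permutes them by the shuffle. So the sign is $(-1)^{n-1+i}$ times that of the shuffle. In (d) we have $u_e>0$ and $D=1$. The sign is $(-1)^{n-1}$ for $\delta^0$, and $-1$ for $\delta^n$.

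Finally, $d_2g$ comes from a single patchwork with two vertices. The computation in (a), with $p=1$, gives the sign $+1$.
\end{proof}

The $\beta_i$ and $\delta^i$ are assembled from the cofaces of codimension one in $\Theta_2$. For strict $\A$, the operator $d_0+d_1$ is, up to sign conventions, the differential of the $\Theta_2$-totalisation studied in \cite{PS}.

\begin{cor}\label{corPS}
If $\A$ is strict, then $(\C(\A),d)$ and $(\C(\A),d_0+d_1)$ are quasi-isomorphic. So $H^N\C(\A)$ is the cohomology of Panero and Shoikhet for $N\geq3$.
\end{cor}
\begin{proof}
Consider the cochains which vanish whenever an argument is an identity. They are stable under $d_0$ and $d_1$, and they are annihilated by $d_j$ for $j\geq2$. So they form a common subcomplex. Filter by the number of columns. This filtration is finite in each degree, and the associated graded differential is $d_0$. Both inclusions are quasi-isomorphisms by the normalisation theorem for Hochschild cochains.
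\end{proof}

\subsection{The Davydov-Yetter complex}\label{parDY}

A cochain $\phi$ of shape $(0,\dots,0)$ is a natural transformation if and only if $d_0\phi=0$. In that case $d\phi=d_1\phi$, which is the Davydov-Yetter coboundary up to sign. We obtain a subcomplex $\C_{DY}(\A)\subseteq\C(\A)$, namely the Davydov-Yetter complex in degrees $\geq2$.

\begin{prop}\label{propDY}
The subcomplex $\C_{DY}(\A)$ is closed under all $\ell_j^\theta$. Its Maurer-Cartan equation for $\eta\in\C^3_{DY}(\A)$ is the pentagon equation for $\alpha+\eta$.
\end{prop}
\begin{proof}
Let $\Gamma$ be taut. Suppose that its $j\geq1$ numbered vertices consume no beads, that its other vertices are binary, and that it has an initial bead. We claim that $j=1$.

Call a vertex \emph{free} if it consumes no bead. Put all free vertices at the origin. Give one initial bead the intercept $1$, and all other initial lines the intercept $0$. Place the remaining vertices successively at the intersection of the two lines they consume. This defines a non-zero element of $S_\Gamma$. Since $\dim S_\Gamma=1$, all free vertices coincide in a realisation, so distinct free vertices share no seam. A vertex consuming two forks is free. By Lemma \ref{lembasic}(1), a single free vertex therefore involves all seams, and it is the only free vertex. This proves the claim.

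So for $j\geq2$ and $\phi_i\in\C_{DY}(\A)$, the cochain $\psi=\ell_j^\theta(\phi_1,\dots,\phi_j)$ has shape $(0,\dots,0)$. By \eqref{eqLinf} and induction on $j$, so does $d\psi$. Hence $d_0\psi=0$. The last statement follows from Theorem \ref{thmMC} and \eqref{eqexpand}.
\end{proof}

\subsection{Deformations of monoidal categories}\label{pardef}

Let $\Bbbk$ be a field, and let $(B,\m)$ be a local Artin $\Bbbk$-algebra with residue field $\Bbbk$. As in \cite[Ch.~2]{EGNO}, a unit is an object $\mathbf1$ with an isomorphism $\mathbf1\mathbf1\cong\mathbf1$, such that tensoring with $\mathbf1$ on either side is an equivalence. It is unique up to unique isomorphism, so we do not count it as structure.

A \emph{$B$-deformation} of $\A$ is a $B$-linear monoidal category with the same objects and products of objects, and with morphism modules $B\otimes\A(X,Y)$, which reduces to $\A$ modulo $\m$. An \emph{equivalence} of deformations is a monoidal functor which is the identity on objects and reduces to the identity monoidal functor.

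In characteristic zero, two Maurer-Cartan elements in $\m\otimes\C^3(\A)$ are \emph{gauge equivalent} if they are the endpoints of a path $\eta_t\in\m[t]\otimes\C^3(\A)$ of Maurer-Cartan elements with $\dot\eta_t=\ell_1^{\theta+\eta_t}(\gamma_t)$ for some $\gamma_t\in\m[t]\otimes\C^2(\A)$.

\begin{theorem}\label{thmdef}
Let $\A$ be a $\Bbbk$-linear monoidal category.
\begin{enumerate}
\item The $B$-deformations of $\A$ are exactly the structures $\theta+\eta$ with $\eta\in\m\otimes\C^3(\A)$ and
$$d\eta+\sum_{j=2}^7\frac1{j!}\,\ell_j^\theta(\eta,\dots,\eta)=0.$$
\item First order deformations up to equivalence are classified by $H^3\C(\A)$. Let $I\subseteq\m$ be an ideal with $\m I=0$. Every $B/I$-deformation has an obstruction class in $I\otimes H^4\C(\A)$, which vanishes if and only if it lifts to $B$.
\item In characteristic zero, two deformations are equivalent if and only if the corresponding Maurer-Cartan elements are gauge equivalent.
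\end{enumerate}
\end{theorem}
\begin{proof}
(1) By Theorem \ref{thmMC} and \eqref{eqexpand}, we only have to show that a solution has identities, an invertible associator and a unit. We use that a map of free $B$-modules is bijective if it is so modulo $\m$.

Composition with an old identity $u$ is bijective on either side. So there is an $e$ with $u\cdot e=u$. Then $u\cdot(e\cdot f)=u\cdot f$, whence $e\cdot f=f$. A right identity is found in the same way, and the two coincide. Morphisms which are invertible modulo $\m$ are invertible. This applies to the associator and to a lift of $\mathbf1\mathbf1\cong\mathbf1$. It also applies to the idempotents $e\otimes Y$ and $X\otimes e$, which are therefore identities. Tensoring with $\mathbf1$ is fully faithful and essentially surjective, because it is so modulo $\m$.

(2) An equivalence is a pair $(G,T)$, where $G$ consists of automorphisms of the morphism modules and $T_{X,Y}$ is an automorphism of $XY$, both trivial modulo $\m$. Any such pair transports a deformation to a unique equivalent one. First we keep the composition, conjugate $f\otimes Y$ and $X\otimes g$ by $T$, and replace $\alpha$ by
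$$T_{XY,Z}^{-1}\cdot(T_{X,Y}^{-1}\otimes Z)\cdot\alpha\cdot(X\otimes T_{Y,Z})\cdot T_{X,YZ}.$$
Then we conjugate all four operations by $G$.

For $\gamma=(g,J)\in\C^{(1)}(\A)\oplus\C^{(0,0)}(\A)$, Proposition \ref{propd} gives the following components of $d\gamma$:
\begin{align*}
&g(f\cdot h)-g(f)\cdot h-f\cdot g(h),\\
&g(f\otimes Y)-g(f)\otimes Y+(f\otimes Y)\cdot J-J\cdot(f\otimes Y),\\
&g(X\otimes f)-X\otimes g(f)+(X\otimes f)\cdot J-J\cdot(X\otimes f),\\
&g(\alpha)+\alpha\cdot(X\otimes J_{Y,Z})+\alpha\cdot J_{X,YZ}-J_{XY,Z}\cdot\alpha-(J_{X,Y}\otimes Z)\cdot\alpha.
\end{align*}
So for $\epsilon^2=0$, transport along $(1+\epsilon g,1+\epsilon J)$ turns $\theta$ into $\theta+\epsilon\,d\gamma$. This holds over any ground ring. Together with (1), it proves the claim about $H^3$.

Given a $B/I$-deformation, choose any lift $\eta\in\m\otimes\C^3(\A)$. Then $o=\MC(\theta+\eta)$ lies in $I\otimes\C^4(\A)$, and $do=\ell_1^{\theta+\eta}(o)=0$. Changing $\eta$ by $\zeta\in I\otimes\C^3(\A)$ changes $o$ by $d\zeta$. The class of $o$ is the required obstruction.

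(3) Fix a deformation $\theta_0$. Let $(G_t,T_t)$ be a polynomial path of pairs as above, starting at the identity, and let $\theta_t$ be the transport of $\theta_0$. It is polynomial in $t$ because $\m$ is nilpotent. By the computation in (2),
\begin{equation}\label{eqflow}
\dot\theta_t=\ell_1^{\theta_t}(g_t,J_t),\qquad\text{where}\quad g_t=\dot G_tG_t^{-1},\quad J_t=G_t(T_t^{-1}\cdot\dot T_t),
\end{equation}
and the last product is taken in $\theta_0$. Every equivalence is the endpoint of such a path, by linear interpolation. So equivalent deformations are gauge equivalent.

Conversely, let a gauge path with parameter $(g_t,J_t)$ be given. Induction on the powers of $\m$ gives polynomial solutions of $\dot G_t=g_tG_t$ and $\dot T_t=T_t\cdot G_t^{-1}(J_t)$ starting at the identity. The transport of $\theta_0$ and the given path both solve \eqref{eqflow} with the same initial value. By the same induction they coincide, so the endpoints are equivalent.
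\end{proof}

\end{document}
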